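\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par \vspace{3mm}\noindent [{\bf Proof}] \qquad}
\newcommand{\prend}{\hfill\hbox{\rule[-2pt]{3pt}{6pt}}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CL}{{\cal L}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CT}{{\cal T}}
\newcommand{\Mb}{\overline{\cal M}}
\newcommand{\Mh}{\widehat{\cal M}}
\newcommand{\tX}{\widetilde{X}}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title{Modular invariance in all genera and extremal vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c\geq 32$ be a multiple of $8$. We prove that every candidate for the
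character of a holomorphic VOA of central charge $c$ without elements of weight one
extends to a sequence of Teichm\"uller modular forms, one in each genus,
with the required factorization at every node and the same gap in the spectrum.
In particular, the partition functions of Witten's extremal theories exist
in every genus for every $c=24k$, and they are not unique for $k\geq 2$.
We also prove that each such sequence is the partition function of a VOA in a
rigid symmetric monoidal category. Thus the relations imposed by modular
invariance and factorization cannot exclude an extremal VOA in any genus.
Over the integers, on the other hand, there is an obstruction in genus two.
\end{abstract}

\section{Introduction}
A simple $C_2$-cofinite vertex operator algebra (VOA) $V=\oplus_{n\geq 0}V_n$
of CFT-type is called holomorphic if all its modules are direct sums of copies of $V$.
Its central charge $c$ is then a multiple of $8$, and its character is
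$f/\eta^c$ for a modular form $f$ of weight $c/2$ \cite{Z}.
For $c=24$, modular invariance predicts exactly which Lie algebras $V_1$ occur.
Schellekens \cite{S} used trace identities to leave $71$ candidates, and all of
them have been realized. Most of the realizations are orbifold constructions, among them
the moonshine VOA $V^{\natural}$ \cite{FLM} and Miyamoto's $\Z_3$-orbifold
construction of No.\,32 \cite{Mi}; see \cite{EMS} for the completed picture.
The finiteness theorems behind such constructions are now available
for all finite groups \cite{CM}, \cite{Mc}, \cite{R}.
To continue beyond $c=24$, one would like to know which candidates
survive all the conditions of modular invariance.
We answer this question for characters with $V_1=0$.

The best known candidates are the extremal ones. Let $U\subseteq V$ be the
Virasoro subVOA. We say that $V$ has {\it gap $\ell$} if $V_n=U_n$ for all
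$n\leq\ell$. Following H\"ohn \cite{Ho}, $V$ is called {\it extremal} if it has
gap $\lfloor c/24\rfloor$; this condition determines the character.
The moonshine VOA is extremal. Whether there is an extremal VOA with $c=24k$
for some $k\geq 2$ is open, and Witten \cite{W} proposed such VOAs as duals of pure
three-dimensional gravity.

Modular invariance is not confined to genus one. As predicted by Friedan and
Shenker \cite{FS}, a holomorphic VOA has a partition function $F_g$ in every genus,
and $F_g$ is a Teichm\"uller modular form, that is, a section of the power
$\lambda^{c/2}$ of the Hodge line bundle on the moduli stack $\Mb_g$ of stable curves
\cite{CC}. Let $C_q$ be obtained from a curve $C$, possibly disconnected, by joining
two coordinate discs through $xy=q$. If $V$ has gap $\ell$, then
$$F_{C_q}\equiv \sum_{n=0}^{\ell}q^n\sum_i F_C(u_{n,i}\otimes u_n^i) \pmod{q^{\ell+1}},
\eqno{(1)}$$
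where $\{u_{n,i}\}$ and $\{u_n^i\}$ are dual bases of $U_n$. The right side
is obtained from partition functions of smaller genus by applying universal differential
operators. Hence (1) makes sense for any sequence $(F_g)$ of sections.
We call a solution a {\it partition system with gap $\ell$}; the precise definition is in \S 2.4.

Condition (1) prescribes $F_g$ to order $\ell$ along the whole boundary
of $\Mb_g$, and there is no evident reason for a solution to exist.
Witten \cite{W} therefore suggested higher genus partition functions as a test of the
extremal theories. Gaiotto and Yin \cite{GY} carried out the test in genus two
for small $k$, and Gaberdiel, Keller and Volpato \cite{GKV} showed that
a genus two solution exists for all $k$. Our first theorem treats every genus.\\

\noindent
{\bf Theorem A} \quad {\it
Let $c\geq 32$ be a multiple of $8$ and let $\ell$ be an integer with $1\leq \ell\leq c/24$.
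Let $f$ be any modular form of weight $c/2$ for ${\rm SL}_2(\Z)$ such that
$$q^{c/24}f/\eta^c\equiv \prod_{n\geq 2}(1-q^n)^{-1} \pmod{q^{\ell+1}}.\eqno{(2)}$$
Then there is a partition system $(F_g)_{g\geq 0}$ of central charge $c$ with gap $\ell$
and $F_1=f$. More precisely, for $g\geq 2$, every such system up to genus $g-1$ extends
to genus $g$. The extensions form an affine space under
$$H^0\bigl(\Mb_g,\lambda^{c/2}(-(\ell+1)\delta)\bigr),$$
where $\delta$ is the boundary divisor, and this space is nonzero for $g=5$.}\\

The uniqueness of $F_g$ is a question about an $H^0$, and it has been related
to the slope of $\Mb_g$; see \cite{CC}, and \cite{BG} for the recent
determination of the order of growth of the slope. Existence is a question about the
$H^1$ of the same line bundle. Our main observation is that this line bundle is the
canonical bundle plus a nef and big one as soon as $c\geq 32$, even for the extremal gap.
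For $c=24$ and $\ell=1$ it is the canonical bundle minus $\lambda$, so the case studied by
Schellekens lies just outside the range of the argument.

One might still expect a contradiction from the terms of order greater than $\ell$, since they
have to be contractions of structure constants which satisfy the Borcherds identity.
The next theorem shows that these relations can be satisfied as well.\\

\noindent
{\bf Theorem B} \quad {\it
Let $(F_g)$ be a partition system of central charge $c$ with gap $\ell$.
There are a $\C$-linear additive rigid symmetric monoidal category $\CT$, whose unit
object $I$ satisfies ${\rm End}(I)=\C$, and a self-dual VOA $V=(V_n)_{n\geq 0}$
of central charge $c$ in $\CT$, such that $V_n\cong U_n\otimes I$ for $n\leq \ell$ and
the genus $g$ partition function of $V$ is $F_g$ for every $g$.
In particular, for every $k\geq 2$ there is an extremal VOA of central charge $24k$ in such
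a category whose partition functions are modular in all genera.}\\

We do not construct an extremal VOA on vector spaces, and we make no claim
about $C_2$-cofiniteness or the modules of $V$ in Theorem B.
What the two theorems show is that a proof of nonexistence
needs more than the axioms, contractions and modular invariance of the
partition functions. Positivity and integrality are such further conditions,
and integrality does give an obstruction.\\

\noindent
{\bf Theorem C} \quad {\it
Let $(F_g)$ be a partition system of central charge $24k$ and let $d$ be the constant term
of $F_1/\eta^{24k}$. If the Siegel modular form $F_2$ has integral Fourier coefficients,
then $kd^2$ is divisible by $12$. In particular, no extremal partition system with
$c=48,72,96$ or $120$ is integral in genus two.}\\

This should be compared with the prediction of Lin and Pei \cite{LP}, based on the
Segal--Stolz--Teichner conjecture, that $kd$ is divisible by $12$ for every holomorphic VOA
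of central charge $24k$. By Theorem A, their prediction is not a
consequence of modular invariance and factorization.

\section{Preliminary results}
We work in the complex analytic category and allow nonreduced bases for families.
Throughout, $c$ is a positive multiple of $8$.

\subsection{The Virasoro VOA}
Let $U$ be the universal Virasoro VOA of central charge $c$. As a Virasoro module,
it is generated by $\1$ with the defining relations $L(m)\1=0$ for $m\geq -1$.
It is simple because $c>1$. We use the lattice VOA $W=V_{E_8}^{\otimes c/8}$ as a
reference, and we regard $U$ as its subVOA.

For $A=U$ or $W$, take dual bases $\{a_{n,i}\}$ and $\{a_n^i\}$ of $A_n$ for the invariant
bilinear form with $(\1,\1)=1$, and set
$$\gamma^A(q)=\sum_{n\geq 0}q^n\sum_i a_{n,i}\otimes a_n^i.$$
This tensor is symmetric. Since $L(m)$ is adjoint to $L(-m)$, we have
$$\begin{array}{l}
(L(m)\otimes 1)\gamma^A(q)=q^m(1\otimes L(-m))\gamma^A(q) \qquad (m\geq 0),\\[1mm]
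(L(0)\otimes 1)\gamma^A(q)=q\frac{d}{dq}\gamma^A(q),
\end{array}\eqno{(3)}$$
and the same identities with the two factors exchanged.

\subsection{Divisors on the moduli stack}
We use the following known facts for $g\geq 2$. Divisor classes are
written additively. \\[2mm]
(M1) The canonical class of the stack $\Mb_g$ is $13\lambda-2\delta$
\cite[Chapter XIII]{ACG}. \\[2mm]
(M2) The class $a\lambda-b\delta$ is ample for $a>11b>0$ \cite{CH}. Hence
$\lambda$ and $11\lambda-\delta$ are nef. By the Torelli theorem, $\lambda$ is also big. \\[2mm]
(M3) The class $10\lambda-\delta$ is $\Q$-effective. For $g=2$ this follows from
$10\lambda=\delta_0+2\delta_1$. For $g\geq 3$ it follows from the class of the divisor of
curves with a vanishing theta-null, which is a positive multiple of
$$(2^g+1)\lambda-2^{g-3}\delta_0-\sum_{1\leq i\leq g/2}(2^i-1)(2^{g-i}-1)\delta_i$$
by \cite{T}. \\[2mm]
(M4) There is a finite flat surjective morphism from a smooth projective variety
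onto $\Mb_g$ \cite{KV}.

\subsection{Conformal blocks}
A {\it framed curve} is a stable pointed curve, possibly disconnected,
with a local coordinate at each marked point. Let $\Mh_{g,n}$ be the space of connected
framed curves of genus $g$ with $n$ points. As usual, a function or section on it depends
locally on a finite jet of the coordinates.

We recall three properties of the sheaves of coinvariants of $W$.
For $c=8$ they belong to the theory of Tsuchiya, Ueno and Yamada \cite{TUY} for $E_8$ at level one,
and the general case follows by taking tensor powers. See also \cite[Chapter 17]{FB},
\cite{DGT}, and \cite{CC} for the identification with $\lambda^{c/2}$.\\

\noindent
{\bf 2.3.1 The line bundle}\\
For a family $X\to S$ of framed curves with $n$ points, there are a line bundle
$\CL_X$ on $S$ and a linear map
$$Z_X:W^{\otimes n}\to \Gamma(S,\CL_X).$$
They commute with base change and take disjoint unions to tensor products.
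The bundle does not depend on the marked points or their coordinates,
and a point carrying $\1$ may be added or forgotten.
If every irreducible component has a marked point, which can be arranged
locally on $S$, then the sections $Z_X(w)$ generate $\CL_X$.

On $\Mb_{g,n}$ we have $\CL\cong\lambda^{c/2}$. The section $Z_g=Z(\1\otimes\cdots\otimes\1)$
is nonzero and comes from $\Mb_g$, where $\Mb_1$ always means $\Mb_{1,1}$.
In genus zero, $Z_0$ trivializes $\CL$, and the $Z(w)/Z_0$ are the usual correlation
functions. Modular forms of weight $4$ and degree one or two are unique up to a scalar.
We may therefore normalize the isomorphisms so that $Z_1$ and $Z_2$ are the theta series of
$E_8^{c/8}$.\\

\noindent
{\bf 2.3.2 Virasoro uniformization}\\
On $\Mh_{g,n}$ there are first order differential operators $D^{(i)}_m$ on $\CL$, for
$1\leq i\leq n$ and $m\in\Z$, such that
$$D^{(i)}_mZ(w)=Z(L(m)^{(i)}w).$$
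Here $L(m)^{(i)}$ acts on the $i$-th factor. These operators give $n$ commuting actions of the
Virasoro algebra with central charge $c$, compatible with forgetting other points.
The symbol of $D^{(i)}_m$ is the vector field which reglues the $i$-th coordinate disc
along $z^{m+1}\partial_z$. For $m\geq -1$, it only moves the $i$-th point and its coordinate.

For a family $X\to S$, this takes the following form. Suppose that a vector field
$\partial_t$ on $S$ lifts to the complement of the marked points, and that the lift is
$\partial_t+\sum_m a_{i,m}z_i^{m+1}\partial_{z_i}$ near the $i$-th point, with $a_{i,m}=0$
for $m\ll 0$. Then $\CL_X$ has a derivation $\nabla$ over $\partial_t$ such that
$$\nabla s=-\sum_{i,m}a_{i,m}D^{(i)}_ms \eqno{(4)}$$
for every section $s$ pulled back from the space of framed curves.\\

\noindent
{\bf 2.3.3 Sewing}\\
Suppose that $X\to S$ is given by $xy=q$ near a node, where $q\in\CO_S$ is nilpotent.
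Remove the node and fill in the two punctures by using $x$ and $y$.
We obtain a family $\tX\to S$ with two more framed points, and we say that
$\tX$ is obtained by {\it cutting} the node. Conversely, $X$ is recovered by
{\it plumbing} $\tX$ with the parameter $q$. Since $W$ is holomorphic, the factorization and
sewing theorems give an isomorphism
$$\CL_X\cong\CL_{\tX},\qquad Z_X(w)\mapsto Z_{\tX}(w\otimes\gamma^W(q)). \eqno{(5)}$$
We always identify the two bundles by (5). The formula shows that the
isomorphisms for different nodes commute.

\subsection{Partition systems}
Set $F_0=Z_0$ and take $F_g\in H^0(\Mb_g,\CL)$ for $g\geq 1$. The meromorphic function
$F_g/Z_g$ does not depend on marked points or coordinates. Hence the pull-back of
$F_g$ to $\Mh_{g,n}$ is annihilated by $D^{(i)}_m$ for all $m\geq -1$.
By the defining relations of $U$, there is a unique linear map
$F:U^{\otimes n}\to\Gamma(\Mh_{g,n},\CL)$ such that
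$$F(\1\otimes\cdots\otimes\1)=F_g,\qquad F(L(m)^{(i)}u)=D^{(i)}_mF(u).$$
By pull-back, and by taking products over connected components, we obtain
$F_X(u)\in\Gamma(S,\CL_X)$ for every family $X\to S$. We extend it $\CO_S$-linearly in $u$.

\begin{dfn}
The sequence $(F_g)$ is a {\bf partition system with gap $\ell$} if
$$F_X(u)=F_{\tX}(u\otimes\gamma^U(q)) \eqno{(6)}$$
for every family $X$ of framed curves, every $u\in U^{\otimes n}$ and every node $xy=q$ of $X$ with
$q^{\ell+1}=0$. A system up to genus $h$ consists of $F_0,\ldots,F_h$ satisfying $(6)$ whenever
the connected components of $X$ have genus at most $h$.
\end{dfn}

This is the precise form of (1). It is what the sewing formula of a holomorphic VOA says
when the VOA has gap $\ell$.

\section{Proof of Theorem A}
We first show that the right side of (6) defines a section of $\CL$ on the
nonreduced divisor $(\ell+1)\delta$. We then extend this section to $\Mb_g$.

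\subsection{Independence of the coordinates}
In this subsection and the next, the sections $F_g$ are arbitrary.
The cancellation in the following proof is the one underlying the sewing theorem of \cite{TUY}.

\begin{lmm}\label{lmm:coord}
Consider a family over a smooth base $B$ with a node $xy=q$, where $q$ is part of a
coordinate system of $B$. Let $X$ be its restriction to $S=\{q^{r+1}=0\}$. Then
the section $F_{\tX}(u\otimes\gamma^U(q))$ of $\CL_X$ is independent of the choice of $x,y,q$.
\end{lmm}

\pr
Let $x'y'=q'$ be another choice. Both $q$ and $q'$ define the divisor along
which the node persists, so locally $q'=e^{\epsilon}q$ for a function $\epsilon$ on $B$.
The total space is smooth near the node, and $x=0$ and $y=0$ are the two branches
over this divisor. Since $\gamma^U$ and $\gamma^W$ are symmetric, we may assume that
$x'=e^{\alpha}x$ and $y'=e^{\epsilon-\alpha}y$ for a function $\alpha$ near the node.
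For $t$ in a connected neighborhood $T$ of $[0,1]$, set
$$x_t=e^{t\alpha}x,\qquad y_t=e^{t(\epsilon-\alpha)}y,\qquad q_t=e^{t\epsilon}q.$$
Cut the node of $X\times T$ by using these coordinates, and call the result $\tX$.

The vector field $\partial_t$ on $X\times T$ gives a lift of $\partial_t$ to $\tX$ away from the two new points.
Near them, it equals $\partial_t+\alpha x_t\partial_{x_t}$ and
$\partial_t+(\epsilon-\alpha)y_t\partial_{y_t}$, respectively. Write
$$\alpha=\alpha_0+\sum_{m>0}(\alpha_mx_t^m+\beta_my_t^m)$$
with coefficients on $S\times T$. We substitute $y_t=q_t/x_t$ on the first disc and
$x_t=q_t/y_t$ on the second. The operator $\sum a_{i,m}L(m)^{(i)}$ corresponding to (4) is then
$$\begin{array}{rl}
P=&\epsilon L(0)^{(2)}+\alpha_0\bigl(L(0)^{(1)}-L(0)^{(2)}\bigr)
+\sum_{m>0}\alpha_m\bigl(L(m)^{(1)}-q_t^mL(-m)^{(2)}\bigr)\\[1mm]
&+\sum_{m>0}\beta_m\bigl(q_t^mL(-m)^{(1)}-L(m)^{(2)}\bigr).
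\end{array}$$
Only finitely many terms act on $\gamma^A(q_t)$, because $q_t$ is nilpotent.
By (3), every term but the first annihilates it, and so
$$P\gamma^A(q_t)=\partial_t\gamma^A(q_t)\qquad\mbox{for } A=U,W.$$
Together with (4), this gives
$$\nabla Z_{\tX}(w\otimes\gamma^W(q_t))=0\qquad\mbox{and}\qquad
\nabla F_{\tX}(u\otimes\gamma^U(q_t))=0.$$
After adding marked points, the sections $Z_X(w)$ generate $\CL_X$, and they are constant in $t$.
The first equation therefore says that (5) identifies $\nabla$ with $\partial_t$.
By the second, our section is constant in $t$.
\prend

\subsection{Reduction to unpointed curves}

\begin{lmm}\label{lmm:points}
{\rm (i)} If the node separates off a curve of genus zero, then $(6)$ holds for every nilpotent $q$. \\
{\rm (ii)} Let $g\geq 1$. Suppose that $(6)$, with only vacuum insertions, holds
modulo $q^{\ell+1}$ on versal families covering the boundary of $\Mb_g$, for one choice of coordinates
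at each node. Then $(6)$ holds for all families of connected framed curves of genus $g$,
all $u$ and all nodes with $q^{\ell+1}=0$.
\end{lmm}

\pr
Let $q^{r+1}=0$, with $r=\ell$ in (ii). Let $\Mh$ be the space of framed curves of the
type of $\tX$. Since $X$ is the plumbing of $\tX$, it suffices to treat the universal plumbing over
$\Mh\times{\rm Spec}\,\C[q]/(q^{r+1})$.

Plumbing commutes with regluing at the original $n$ points. The isomorphism (5)
intertwines the operators $D^{(i)}_m$ at these points, since it does so on the generating sections $Z(w)$.
Thus both sides of (6), as functions of $u$, are homomorphisms for $n$ copies of the Virasoro algebra,
and we may assume $u=\1\otimes\cdots\otimes\1$.
Both sides are polynomials in $q$ whose coefficients are sections over $\Mh$.
As $\Mh$ is reduced and smooth curves are dense in it, it is enough to compare them
at a single smooth $\tX$. Then $X$ is the truncation of a family over a $q$-disc whose total space is smooth and
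whose central fiber has one node. By Lemma \ref{lmm:coord}, we are free to change the coordinates at the node.

In case (i), the rational component is a $(-1)$-curve. Contract it to obtain a family $C$ of
smooth curves, choose a relative coordinate $x$ on $C$ centered at the image point, and put $y=q/x$.
With these coordinates, $\tX=C\sqcup\PP^1$ and $y$ is a global coordinate of $\PP^1$.
The one-point function on $\PP^1$ in a global coordinate vanishes on elements of positive weight.
Hence only the terms $\1\otimes\1$ of $\gamma^W$ and $\gamma^U$ contribute. It follows that
(5) is the natural identification $\CL_X=\CL_C$ and that both sides of (6) equal $F_C$.

In case (ii), we may assume by (i) that the node does not separate off a rational curve.
Forget all marked points, or all but one if $g=1$. No component is contracted, and the resulting
family is pulled back from one of the given versal families. We use the pulled back coordinates
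at the node, and (6) follows from the hypothesis.
\prend

\subsection{Genus one}

\begin{lmm}\label{lmm:one}
If $f$ satisfies $(2)$, then $F_0$ and $F_1=f$ form a system with gap $\ell$ up to genus one.
\end{lmm}

\pr
By Lemma \ref{lmm:points}, it is enough to consider the Tate curve. It is the plumbing of $\PP^1$
with the coordinates $z$ at $0$ and $1/z$ at $\infty$, with $\1$ inserted at $z=1$.
The two-point function for these coordinates is the invariant bilinear form. So (5) sends
$Z_1=E_4^{c/8}$ to
$$\sum_n(\dim W_n)q^n=q^{c/24}E_4^{c/8}/\eta^c,$$
and hence sends $f$ to $q^{c/24}f/\eta^c$. The right side of (6) is
$\sum_n(\dim U_n)q^n=\prod_{n\geq 2}(1-q^n)^{-1}$. Thus (6) is exactly (2).
\prend

\subsection{The section on the boundary}

\begin{prn}\label{prn:glue}
Let $g\geq 2$ and let $F_0,\ldots,F_{g-1}$ be a system with gap $\ell$ up to genus $g-1$.
There is a section $s$ of $\CL$ on the divisor $(\ell+1)\delta\subseteq\Mb_g$ such that
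$F_g\in H^0(\Mb_g,\CL)$ extends the system if and only if $F_g$ restricts to $s$.
\end{prn}

\pr
Let $X\to B$ be a versal family of a stable curve of genus $g$ with $r$ nodes, and choose
equations $x_iy_i=q_i$ for them. Then $q_1,\ldots,q_r$ are part of a coordinate system of $B$,
and $\delta$ is defined by $q_1\cdots q_r=0$. Set $S_i=\{q_i^{\ell+1}=0\}$ and let $\tX_i\to S_i$
be obtained by cutting the $i$-th node. Since $X$ is stable without marked points, every connected
component of $\tX_i$ has genus less than $g$. We may therefore define
$$s_i=F_{\tX_i}(\gamma^U(q_i))\in\Gamma(S_i,\CL).$$

Over $S_i\cap S_j$, let $\tX_{ij}$ be obtained by cutting both nodes.
Applying (6) to the $j$-th node of $\tX_i$, we get
$$s_i|_{S_i\cap S_j}=F_{\tX_{ij}}\bigl(\gamma^U(q_i)\otimes\gamma^U(q_j)\bigr).$$
The same formula holds for $s_j$, and the isomorphisms (5) for the two nodes commute.
Hence $s_i=s_j$ on $S_i\cap S_j$.

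Trivialize $\CL$ and expand in the coordinates of $B$. A monomial is nonzero modulo
$(q_1\cdots q_r)^{\ell+1}$ exactly when it is nonzero modulo $q_i^{\ell+1}$ for some $i$.
We have just shown that its coefficient in $s_i$ is the same for all such $i$.
So the $s_i$ are the restrictions of a unique section on $\{(q_1\cdots q_r)^{\ell+1}=0\}$.
By Lemma \ref{lmm:coord}, this section does not depend on any choice. It is therefore
compatible with all isomorphisms between open parts of versal families, and it
defines a section $s$ on the stack.

If $F_g$ satisfies (6), then it restricts to $s$ by construction.
The converse is Lemma \ref{lmm:points} (ii).
\prend

\subsection{Vanishing of the obstruction}

\begin{prn}\label{prn:vanish}
If $g\geq 2$, $c\geq 32$ and $1\leq\ell\leq c/24$, then
$$H^1\bigl(\Mb_g,\lambda^{c/2}(-(\ell+1)\delta)\bigr)=0.$$
\end{prn}

\pr
Let $K$ be the canonical class. By (M1), our line bundle is $K+N$, where
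$$N=\Bigl(\frac{c}{2}-13\Bigr)\lambda-(\ell-1)\delta
=(\ell-1)(11\lambda-\delta)+\Bigl(\frac{c}{2}-11\ell-2\Bigr)\lambda.$$
Both $\lambda$ and $11\lambda-\delta=\lambda+(10\lambda-\delta)$ are nef and big by (M2) and (M3).
If $\ell=1$, the last coefficient is at least $3$. If $\ell\geq 2$, it is at least $\ell-2\geq 0$,
and the first coefficient is positive. Hence $N$ is nef and big.

Let $\pi:Y\to\Mb_g$ be as in (M4). By the trace map, $\CO$ is a direct summand of $\pi_*\CO_Y$.
So $K$ is a direct summand of $\pi_*K_Y={\cal H}om(\pi_*\CO_Y,K)$, and
$H^1(\Mb_g,K+N)$ is a direct summand of $H^1(Y,K_Y+\pi^*N)$.
The latter is zero by the Kawamata--Viehweg vanishing theorem.
\prend

We can now prove Theorem A. Lemma \ref{lmm:one} gives a system up to genus one.
Suppose that we have one up to genus $g-1$, and let $s$ be as in Proposition \ref{prn:glue}.
By Proposition \ref{prn:vanish}, the sequence
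$$0\to H^0\bigl(\Mb_g,\CL(-(\ell+1)\delta)\bigr)\to H^0(\Mb_g,\CL)\to
H^0\bigl((\ell+1)\delta,\CL\bigr)\to 0$$
is exact. Thus $s$ lifts to a section $F_g$, and the lifts form an affine space under the first term.
Induction gives a system in all genera.

It remains to show that the first term is nonzero for $g=5$. The theta series of $E_8^2$ and
$D_{16}^+$ agree on Jacobians of genus at most four, but not on Jacobians of genus five; see \cite{GS}.
Their difference $J$ is therefore a nonzero section of $\lambda^8$ on $\Mb_5$.
On the boundary, a theta series restricts to a product of theta series of smaller genus,
so $J$ vanishes on $\delta$. Our hypotheses imply $c\geq 16(\ell+1)$, and
$$J^{\ell+1}\,\Theta_{E_8}^{\,c/8-2(\ell+1)}$$
is the required section. This completes the proof of Theorem A.

\section{Proof of Theorem B}
Let $\CT$ be a $\C$-linear additive rigid symmetric monoidal category with ${\rm End}(I)=\C$.
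A VOA in $\CT$ consists of objects $V_n$ $(n\geq 0)$ and morphisms
$$\1:I\to V_0,\qquad \omega:I\to V_2,\qquad Y_{a,b}^{n}:V_a\otimes V_b\to V_n,$$
such that $Y(z)=\sum Y_{a,b}^{n}z^{n-a-b}$ satisfies the usual axioms.
This makes sense because, once the weights are fixed, each component of an axiom is a
finite linear relation between morphisms. We call $V$ self-dual if it has an invariant symmetric form
which makes each $V_n$ its own dual. Its partition function is defined as for vector spaces:
one writes a degenerate curve as a union of spheres and contracts their correlation functions
with $\gamma^V(q_e)$ at each node $e$.

We construct $\CT$ by the universal construction of \cite{BHMV}. The axioms are then
read off from the sewing of spheres, as in Huang's geometric description of VOAs \cite{Hu}.

\subsection{Diagrams}
A {\it diagram} is a finite disjoint union of Riemann spheres with distinct marked points,
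each with a fractional linear coordinate. Every marked point is of one of three kinds:
it carries a vector of $U$, it is a {\it leg} with a label $n\geq 0$, or it is paired with
another point to form an {\it edge} with a label $n\geq 0$.
Points carrying $\1$ may be added or removed, so we may assume that every sphere is stable.

Let $D$ be a closed diagram, that is, one without legs. Plumb each edge $e$ with a formal parameter $q_e$,
and let $u$ be the tensor product of the vectors in $D$. By (5) and the trivialization $Z_0$,
the section $F(u)$ of the plumbed curve becomes a power series in the $q_e$.
We define $\langle D\rangle$ to be its coefficient at $\prod_e q_e^{n_e}$, where $n_e$ is the label of $e$.
This number is multiplicative under disjoint unions, and it depends holomorphically
on the points and coordinates.

\begin{lmm}\label{lmm:diagram}
{\rm (i)} If the coordinate $x$ at an end of an edge with label $n$, or at a point carrying a vector of $U_n$,
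is replaced by $x/t$, then $\langle D\rangle$ is multiplied by $t^n$. \\
{\rm (ii)} Let $e$ be an edge between two different spheres, with coordinates $x$ and $y$.
Let $D_n$ be the diagram with the label $n$ on $e$, and let $D(t)$ be obtained by merging the two
spheres through $xy=t$. For small $t\neq 0$, we have
$\langle D(t)\rangle=\sum_{n\geq 0}\langle D_n\rangle t^n$.
\end{lmm}

\pr
At an edge, the change in (i) replaces $q_e$ by $tq_e$. At a point carrying a vector,
it is generated by $D_0$, which acts as $L(0)$. This proves (i).

The merged spheres form a family of stable curves of genus zero over a $t$-disc. Plumb the other edges formally
and take the required coefficient. We get a holomorphic function on the disc whose
value at $t\neq 0$ is $\langle D(t)\rangle$. Its Taylor coefficients are computed by taking $t$ nilpotent
and cutting the node. As in the proof of Lemma \ref{lmm:points} (i), the isomorphism (5)
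preserves the trivialization $Z_0$, because $x$ and $y$ are global coordinates.
The Taylor coefficients are therefore the $\langle D_n\rangle$.
\prend

Call a linear combination of diagrams with the same legs {\it negligible} if its value is zero whenever
its legs are joined to those of another diagram to form a closed diagram.
From now on we work modulo negligible combinations.

A {\it cylinder} is $\PP^1$ with the coordinates $w$ at $0$ and $1/w$ at $\infty$.
Merging a cylinder with another sphere through the parameter $t$ only replaces a coordinate $x$ by $x/t$.
Comparing the two parts of Lemma \ref{lmm:diagram}, we see that attaching a cylinder with legs
$m,n$ has no effect if $m=n$ and gives zero otherwise.
For $u\in U_n$, let $\iota(u)$ be the cylinder with $u$ at $0$ and a leg $n$ at $\infty$.
For the same reason, joining a leg to $\iota(u)$ amounts to putting $u$ at that point.

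Define a category whose objects are the words $V_{n_1}\otimes\cdots\otimes V_{n_r}$ in symbols $V_n$.
Its morphisms are linear combinations of diagrams with the corresponding incoming and outgoing legs,
modulo negligible ones. Composition joins legs into edges, and the tensor product is the disjoint union.
Cylinders provide the identities, the symmetry and a self-duality of each $V_n$.
A closed diagram $D$ is equivalent to the scalar $\langle D\rangle$, and the empty diagram has the value $1$.
Hence ${\rm End}(I)=\C$. Let $\CT$ be the additive envelope of this category.

\subsection{The vertex operators}
Let $Y(z)$ be the sphere with legs at $z,0,\infty$ and coordinates $w-z,\,w,\,1/w$.
By Lemma \ref{lmm:diagram} (i), its component $V_a\otimes V_b\to V_n$ is $z^{n-a-b}$ times that of $Y(1)$.
We take $\iota(\1)$ and $\iota(\omega)$ as the vacuum and the conformal vector.

If $\1$ is inserted at $z$, then $Y(z)$ becomes a cylinder. If $\1$ is inserted at $0$, then
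$Y(z)$ is holomorphic at $z=0$, where it becomes a cylinder. These are the vacuum and creation axioms.

Next take the sphere with legs at $z_1,z_2,0,\infty$ and coordinates $w-z_1,\,w-z_2,\,w,\,1/w$,
and close it by any diagram. Its value is a homogeneous holomorphic function on
$\{z_1z_2(z_1-z_2)\neq 0\}$. By Lemma \ref{lmm:diagram}, its expansions near $z_2=0$, $z_1=0$
and $z_1=z_2$ are the values of
$$Y(\cdot,z_1)Y(\cdot,z_2),\qquad Y(\cdot,z_2)Y(\cdot,z_1)\qquad\mbox{and}\qquad
Y(Y(\cdot,z_1-z_2)\,\cdot,z_2),$$
respectively. Since the labels are nonnegative, each expansion has a pole of finite order.
The function is therefore rational, and the residue theorem gives the Borcherds identity for these values.
As the closing diagram was arbitrary, the Borcherds identity holds in $\CT$.

\subsection{The conformal vector}
Apply Lemma \ref{lmm:points} (i) to the sphere carrying $u,u'\in U$ at $z,0$ and an edge at $\infty$.
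It gives
$$Y(\iota(u),z)\iota(u')=\iota(Y^U(u,z)u').$$
By the commutator formula, the modes $L(m)$ of $\iota(\omega)$ satisfy the Virasoro relations with central charge $c$.

To identify these modes, let $D$ be a closed diagram with an end $p$ of an edge at $w=0$,
with the coordinate $w$. Let $D[z]$ be obtained by inserting $\omega$ at $w=z$, with the coordinate $w-z$.
The operator $D_{-2}$ at the new point commutes with (5), so
$\langle D[z]\rangle=D^{(z)}_{-2}\langle D\rangle$.
Here we regard $\langle D\rangle$ as a function on the space of framed spheres, with arbitrary coordinates.

The vector field $\xi=(w-z)^{-1}\partial_w$ is holomorphic away from $z$.
Expand it at every marked point of this sphere and add the corresponding operators $D^{(i)}_m$.
The sum has zero symbol, since regluing along a global vector field does not change a framed curve.
It also annihilates the correlation functions of $W$, by the Ward identity. Hence the sum is zero.
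At $p$ we have $\xi=-\sum_{m\geq -1}z^{-m-2}w^{m+1}\partial_w$, and the expansions at the
other points of $D$ are holomorphic in $z$ near $0$. We obtain
$$\langle D[z]\rangle=\sum_{m\geq -1}z^{-m-2}D^{(p)}_m\langle D\rangle
+(\mbox{a function holomorphic at }z=0).$$
By Lemma \ref{lmm:diagram}, the coefficient of $z^{-m-2}$ on the left is the value of $D$ with $L(m)$
inserted at $p$. Thus, for $m\geq -1$, $L(m)$ acts on a leg as $D_m$, that is, by changing the point and its coordinate.

For $m=0$, this and Lemma \ref{lmm:diagram} (i) give $L(0)=n$ on $V_n$.
For $m=-1$, we get the $L(-1)$-derivative property. So $V$ is a VOA in $\CT$.
The cases $m=0,1$ show that fractional linear changes of a coordinate act on a leg by
the usual operators $e^{sL(1)}t^{L(0)}$. Applying $w\mapsto 1/w$ to the sphere defining $Y(z)$,
we conclude that the form given by the cylinder is invariant.

By Lemma \ref{lmm:diagram} (ii), every sphere now represents the correlation function of $V$ for its points
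and coordinates. The values of closed diagrams are therefore the coefficients of the partition
functions of $V$. By definition, they are the coefficients of the expansions of the $F_g$.

Finally, let $n\leq\ell$. By (6), an edge with the label $n$ may be replaced by
$\sum_i\iota(u_{n,i})\otimes\iota(u_n^i)$. Also, $\iota$ preserves the invariant forms, since $F_0=Z_0$.
So $\iota:U_n\otimes I\to V_n$ and its adjoint are inverse to each other.
The assertion on extremal VOAs follows from Theorem A; see \S 5.1.
This completes the proof of Theorem B.

\section{Extremal partition functions}
\subsection{Existence}
A modular form of weight $c/2$ is determined by its coefficients up to $q^{\lfloor c/24\rfloor}$,
and these can be prescribed freely. So there is exactly one $f$ satisfying (2) with
$\ell=\lfloor c/24\rfloor$. For $c\geq 32$, Theorem A extends it to uncountably many
partition systems, and Theorem B realizes each of them. For $c=24$, the partition
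functions of $V^{\natural}$ give a solution. Thus the test proposed in \cite{W} is passed
for every $k$ and every genus.

For example, if $c=48$, then
$$f/\eta^{48}=q^{-2}+1+42987520\,q+\cdots.$$
This is the limiting case of Proposition \ref{prn:vanish}, because $N=11\lambda-\delta$ is
nef and big but not ample.

If $c\geq 48$ and $\ell=1$, then the coefficient of $q^2$ in $q^{c/24}f/\eta^c$ may be any complex number.
It is the categorical dimension of $V_2$ in Theorem B. In particular, there are partition systems
which do not come from any VOA on vector spaces.

\subsection{An obstruction over the integers}
We prove Theorem C. Let $c=24k$, $\Delta=\eta^{24}$, $f=F_1=\sum_m a_mq^m$ and $\chi=f/\Delta^k$.
We write $[\,\cdot\,]_0$ for the constant term, so that $d=[\chi]_0$.
By (6) with $q=0$ and the normalization in \S 2.3.1, the restriction of $F_2$ to diagonal
period matrices is $f(\tau)f(\tau')$. Since $a_0=1$, the form $f$ has integral coefficients.

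For $m\geq 1$, let $\phi_m$ be the Fourier--Jacobi coefficient of $F_2$ of index $m$, and write
$\phi_m/\Delta^k=\sum_{n,r}b(n,r)q^n\zeta^r$. This is a weakly holomorphic Jacobi form of weight $0$,
its coefficients satisfy $b(n,r)=b(n,-r)\in\Z$, and its value at $\zeta=1$ is $a_m\chi$.
By the Taylor expansion of Jacobi forms \cite[\S 3]{EZ},
$$\sum_{n,r}r^2b(n,r)q^n-\frac{m}{6}\,a_mE_2\chi$$
is a weakly holomorphic modular form of weight $2$. Its constant term is therefore zero.
(Gritsenko \cite{Gr} used the same relation for Euler numbers of Calabi--Yau manifolds.) Hence
$$m\,a_m[E_2\chi]_0=12\sum_{r>0}r^2b(0,r).$$
Since $E_2\equiv 1 \pmod{24}$, we have $ma_md\equiv 0\pmod{12}$ for all $m$. With $\theta=q\frac{d}{dq}$, this says
$$d\cdot\theta f\equiv 0 \pmod{12}. \eqno{(7)}$$

Write $f=\sum_{i=0}^k h_iE_4^{3(k-i)}\Delta^i$ with $h_i\in\Z$.
As $E_4\equiv 1\pmod{24}$ and $\theta\Delta=E_2\Delta$, we have
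$\theta f\equiv\sum_i ih_i\Delta^i \pmod{24}$. Since $\Delta^i=q^i+\cdots$, (7) implies
$dkh_k\equiv 0\pmod{12}$. For $n\geq 1$, we have
$$[\Delta^{-n}]_0\equiv[E_2\Delta^{-n}]_0=-\tfrac{1}{n}[\theta\Delta^{-n}]_0=0 \pmod{24},$$
and so $d\equiv h_k\pmod{24}$. Therefore $12$ divides $kd^2$.

In the extremal case, $d=\dim U_k$. For $k=2,3,4,5$ we get $kd^2=2,3,16,20$,
and none of these is divisible by $12$. This completes the proof of Theorem C.

\end{document}
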